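\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathbb A}
\def\C{\mathbb C}
\def\g{\mathfrak g}
\def\fa{\mathfrak a}
\def\p{\mathfrak p}
\def\J{\mathcal J}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\calZ}{\mathcal Z}
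\newcommand{\bH}{\mathbf H}
\newcommand{\sC}{\mathsf C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\re}{Re}

\title[Indecomposable summands of smooth-automorphic forms]{On the indecomposable summands of the space of smooth-automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grobner and \v Zunar decomposed the LF-space of smooth-automorphic forms of a connected reductive group over a number field along the cuspidal support. We refine their result to a decomposition into indecomposable representations, determine the multiplicities, and prove that this decomposition is unique up to automorphism. The summands are parametrized by the simple modules of an algebra built from the global intertwining operators. In many cases the parametrization reduces to one by an $R$-group; an example on $\SO_{12}$, based on Arthur's classification, shows that this is not always so. We also answer the question of Grobner and \v Zunar on smooth Eisenstein series and prove their conjecture on quotients.
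\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Context}
Let $G$ be a connected reductive group over a number field $F$ and let $\J$ be an ideal of finite codimension in $\calZ(\g)$. The space $\calA_\J([G])$ of automorphic forms killed by a power of $\J$ is a direct sum indexed by cuspidal supports, see \cite{franke}, \cite{FS}, Thm.\ 1.4, and \cite{MW}, III.2.6. Grobner and \v Zunar \cite{GZ} extended this to the LF-space $\calA^\infty_\J([G])$ of smooth-automorphic forms, on which the whole group $G(\A)$ acts. Their main theorem is the decomposition
$$\calA^\infty_\J([G])=\bigoplus_{\{P\}}\ \bigoplus_{\varphi}\ \calA^\infty_{\J,\{P\},\varphi}([G])\eqno(*)$$
into a locally convex direct sum. Here $\varphi$ runs through the associate classes of cuspidal representations of the Levi subgroups of the parabolic subgroups in $\{P\}$ that are compatible with $\J$.

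For $P=G$ they also split the summands into irreducibles. For $P\neq G$ the summands have infinite length and are defined as closures of spaces of $K_\infty$-finite Eisenstein series. The last remark of \cite{GZ} asks whether smooth Eisenstein series make the closure unnecessary; the description by closures is still the one used in \cite{grobner}. In \cite{GZ}, \S3.1, it is moreover conjectured that every quotient of two subrepresentations of the space of smooth-automorphic forms is complete.

The finer structure of the summands has been studied by means of Franke's filtration, recently in \cite{GG} and, for smooth forms, in \cite{JLS}, \S3. For functions that are not $\calZ(\g)$-finite there is a coarser decomposition, cf.\ \cite{BPCZ}, \S2.9. We know of no result that decides how far $(*)$ can be refined as a {\it direct sum}. This is the question we answer here.

\subsection*{Results}
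Let $\varphi$ be represented by $\pi=e^{\<\lambda_0,H_P(\cdot)\>}\cdot\tilde\pi$, with $\tilde\pi$ a unitary cuspidal representation of a Levi subgroup $L(\A)$. Let $\calM_\pi$ be the space of embeddings of $\tilde\pi$ into the cusp forms on $L(\A)$, and $m(\tilde\pi)$ its dimension. The stabilizer $W_\pi$ of $\pi$ in the relative Weyl group acts projectively on $\calM_\pi$. It also acts on the ring $\calO_\pi$ of formal power series at $\lambda_0$. The global intertwining operators, expanded at $\lambda_0$, generate an $\calO_\pi$-lattice. We let $\calE_\pi$ be the stabilizer of this lattice in a crossed product of $W_\pi$ with the fraction field of $\calO_\pi$, see Def.\ \ref{def:E}. This algebra has finitely many simple modules, all of finite dimension. Our main result is the following

\begin{thmA}
For every $G$ and $\J$, the decomposition $(*)$ refines to a locally convex direct sum
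$$\calA^\infty_\J([G])\cong\bigoplus_{\{P\}}\ \bigoplus_{\varphi}\ \bigoplus_{\tau}\ \big(\calA^\infty_{\varphi,\tau}\big)^{m(\tau)},\qquad m(\tau)=\dim\Hom_{W_\pi}(\calM_\pi,\tau),$$
where $\tau$ runs through the simple $\calE_\pi$-modules with $m(\tau)>0$. Moreover:
\begin{enumerate}
\item The $G(\A)$-representations $\calA^\infty_{\varphi,\tau}$ are indecomposable and pairwise non-isomorphic.
\item Every decomposition of $\calA^\infty_\J([G])$ into a locally convex direct sum of subrepresentations has a refinement which is the image of this one under an automorphism.
\item The endomorphism ring of $\calA^\infty_{\J,\{P\},\varphi}([G])$ has centre $\calO_\pi^{W_\pi}$ and is an order in a central simple algebra of degree $m(\tilde\pi)$.
\item Every element of $\calA^\infty_{\J,\{P\},\varphi}([G])$ is a finite sum of derivatives of regularized Eisenstein series attached to smooth sections. The sections can be chosen to depend linearly and continuously on the element.
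\end{enumerate}
\end{thmA}

This is proved in Thm.\ \ref{thm:eis} and Thm.\ \ref{thm:main}. By (1) and (2), no further refinement is possible. By (3), a summand of $(*)$ with $m(\tilde\pi)=1$ is already indecomposable, however reducible the induced representation and however singular the Eisenstein series may be. For $\GL_n$ this determines all endomorphisms and all direct summands of $\calA^\infty_\J([G])$, see Cor.\ \ref{cor:GL}. Higher multiplicities occur already for $\mathrm{SL}_n$, cf.\ \cite{blasius}.

One would like to replace $\calE_\pi$ by a finite group. The natural candidate is the $R$-group $R_\pi\subseteq W_\pi$, a complement to the group generated by those reflections which act by scalars on the abstract induced representation (\S\ref{sect:R}).

\begin{thmB}
The number of indecomposable summands of $\calA^\infty_{\J,\{P\},\varphi}([G])$ lies between the lengths of $\calM_\pi$ as a projective representation of $W_\pi$ and of $R_\pi$. Suppose that the intertwining operators are holomorphic at $\lambda_0$, or that the above reflections act by scalars on $\calM_\pi$ as well. Then the indecomposable summands correspond, with multiplicities, to the irreducible constituents of $\calM_\pi|_{R_\pi}$.
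\end{thmB}

See Thm.\ \ref{thm:R}. The hypothesis holds, for instance, if $\pi$ is unitary, if $\lambda_0$ is regular, or if $P$ is maximal. It cannot be dropped. In Prop.\ \ref{prop:ex} we give two cuspidal supports of $\SO_{12}$ with the same $W_\pi$, $R_\pi$ and $\calM_\pi$, of which one has two isomorphic summands and the other two non-isomorphic ones. This example, and nothing else in the paper, uses Arthur's classification. Outside the range of Thm.\ B we do not have a closed list of the simple $\calE_\pi$-modules.

The topological part of our argument is short. It rests on the Casselman--Wallach theorem and also proves the conjecture on quotients, see Cor.\ \ref{cor:conj}. Assertion (4) then follows from the theorems of Franke \cite{franke} and Lapid \cite{lapid}, and may well be known to experts. The main work is the computation of endomorphisms. We describe the dual of a summand of $(*)$ through Langlands's constant term formula; for spherical forms on $\GL_n$, symmetrized expressions of the same kind appear in \cite{KSV}. Computing an endomorphism algebra first over a fraction field, where it becomes a crossed product, is an idea from $p$-adic representation theory, cf.\ \cite{heiermann,solleveld}. The definition of $R_\pi$ is modelled on Knapp--Stein \cite{KS}.

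\section{Notation and basic assumptions}

\subsection{Groups}
We keep the notation of \cite{GZ}. Thus $\g$ is the Lie algebra of the archimedean part $G_\infty$ of $G(\A)$, and $\calZ(\g)$ is the centre of its enveloping algebra. We fix a maximal compact subgroup $K_\A=K_\infty K_{\A_f}$ in good position and a decreasing cofinal sequence $(K_n)$ of open compact subgroups of $G(\A_f)$.

For a standard parabolic $F$-subgroup $P=LN$, we have the maximal split central torus $A_P$ of $L$, the vector group $A_P^\R$ with Lie algebra $\fa_P$, the height function $H_P$, the half-sum $\rho_P$, and the space $\check\fa^G_P$ of linear forms on $\fa_P/\fa_G$. We put $[G]=G(F)A_G^\R\backslash G(\A)$. We write $W(L)$ for the set of elements $w$ of the relative Weyl group which have minimal length in $wW_L$ and for which $wLw^{-1}$ is the Levi subgroup of a standard parabolic subgroup $P_w$.

\subsection{Modules and representations}\label{sect:modules}
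A {\it module} is a $(\g,K_\infty,G(\A_f))$-module, or equivalently a non-degenerate module over the global Hecke algebra $\bH$. The algebra $\bH$ has countable dimension. The letter $e$ always denotes the idempotent of $\bH$ attached to a finite set of $K_\A$-types. For a module $V$, the space $V^\vee$ of $K_\A$-finite linear forms is a right $\bH$-module, and $V^\vee e$ is the full dual of $eV$.

A {\it Casselman--Wallach representation} of $G_\infty$ is a smooth Fr\'echet representation $V$ of moderate growth whose $(\g,K_\infty)$-module $V_{(K_\infty)}$ is admissible and finitely generated. Its closed invariant subspaces correspond bijectively to the submodules of $V_{(K_\infty)}$. These subspaces and their quotients are again Casselman--Wallach. We use the following form of the Casselman--Wallach theorem, cf.\ \cite{wallach}, Thm.\ 11.6.7, and \cite{BK}.
\begin{itemize}
\item[(CW)] If $V$ and $V'$ are Casselman--Wallach, every homomorphism $V_{(K_\infty)}\to V'_{(K_\infty)}$ extends uniquely to a continuous $G_\infty$-map $V\to V'$. Its image is closed and has a topological complement.
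\end{itemize}

\subsection{Eisenstein series}\label{sect:eis}
A {\it cuspidal datum} is a triple $(P,\tilde\pi,\lambda_0)$, where $\tilde\pi$ is an irreducible cuspidal smooth-automorphic representation of $L(\A)$, trivial on $A_P^\R$, and $\lambda_0\in\check\fa^G_{P,\C}$. We put $\pi=e^{\<\lambda_0,H_P(\cdot)\>}\cdot\tilde\pi$. The associate class $\varphi$ of the datum consists of the triples $(P_w,w\tilde\pi,w\lambda_0)$, $w\in W(L)$. {\it We always represent $\varphi$ by a datum with $\re\lambda_0$ in the closed positive chamber.} Let $\Phi_\J$ be the set of classes for which the infinitesimal character of the representation induced from $\pi$ annihilates $\J$.

Let $I^G_P(\tilde\pi)$ be the space of smooth functions $f$ on $L(F)N(\A)A_P^\R\backslash G(\A)$ such that each function $l\mapsto f(lg)$ lies in the $\tilde\pi$-isotypic part of the cusp forms. Let $\calI$ be its subspace of $K_\infty$-finite vectors, and $\calI_w$ the analogous space for $(P_w,w\tilde\pi)$. We have the Eisenstein series $E(f,\lambda)$ and the intertwining operators $M(w,\lambda):\calI\to\calI_w$. They have the following properties, cf.\ \cite{MW}, II.1 and Chap.\ IV.
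\begin{itemize}
\item[(E1)] $E(M(w,\lambda)f,w\lambda)=E(f,\lambda)$ and $M(w'w,\lambda)=M(w',w\lambda)M(w,\lambda)$.
\item[(E2)] The constant term along a standard parabolic subgroup $Q$ associate to $P$ is
$$E(f,\lambda)_Q=\sum_{w\in W(L),\,P_w=Q}e^{\<w\lambda+\rho_Q,H_Q(\cdot)\>}M(w,\lambda)f.$$
\item[(E3)] The singularities of $M(w,\lambda)$ lie along affine hyperplanes, and $M(w,\lambda)$ is holomorphic where $\re\lambda=0$. If $w$ lies in the Levi subgroup of a standard $Q\supseteq P$, then $M(w,\lambda)$ is invariant under translation of $\lambda$ by $\check\fa^G_{Q,\C}$.
\item[(E4)] There is a non-zero polynomial $q$ such that $q(\lambda)E(f,\lambda)$ is holomorphic at $\lambda_0$ for all $f\in\calI$.
\end{itemize}
We view $S(\check\fa^G_{P,\C})$ as the space of distributions supported at $\lambda_0$, and put
\begin{equation}\label{eq:Eis}
\Eis(f\otimes\partial):=\partial\big(q(\lambda)E(f,\lambda)\big)\big|_{\lambda=\lambda_0}.
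\end{equation}
The induced action on $\calI$ depends holomorphically on $\lambda$, and holomorphic functions act on distributions. Hence $\calI\otimes S(\check\fa^G_{P,\C})$ is a module, and $\Eis$ is a homomorphism. Let $\calA_\varphi$ be its image. By \cite{franke} and \cite{FS}, Thm.\ 1.4 and Rem.\ 3.4,
\begin{equation}\label{eq:FS}
\calA_\J([G])=\bigoplus_{\varphi\in\Phi_\J}\calA_\varphi .
\end{equation}
An element of $\calA_\varphi$ is zero if its constant terms along all standard $Q$ associate to $P$ vanish, cf.\ \cite{MW}, I.3.7.

The space $\calA^\infty_\J([G])$ is the strict inductive limit of its subspaces of $K_n$-fixed vectors killed by $\J^n$, and these are Casselman--Wallach, see \cite{GZ}, \S2 and \S4. The same holds for the space $\calA^\infty_\J(G)$, in which $A_G^\R$-invariance is not required. We write $\calA^\infty_\varphi$ for the closure of $\calA_\varphi$. It is the summand $\calA^\infty_{\J,\{P\},\varphi}([G])$ of $(*)$.

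\section{Limits of Casselman--Wallach representations}

\subsection{A dictionary without admissibility}
We say that a $G(\A)$-representation is {\it of CW-type} if it is the strict inductive limit of a sequence of $G_\infty$-stable subspaces which are Casselman--Wallach.

\begin{prop}\label{prop:dict}
Let $V=\lim V_n$ and $V'=\lim V'_n$ be of CW-type.
\begin{enumerate}
\item The map $U\mapsto U_{(K_\infty)}$ is a bijection from the closed $G(\A)$-stable subspaces of $V$ onto the submodules of $V_{(K_\infty)}$. Each such $U$ has a topological complement, and $U=\lim(U\cap V_n)$ and $V/U=\lim V_n/(U\cap V_n)$ are of CW-type.
\item Every module homomorphism $V_{(K_\infty)}\to V'_{(K_\infty)}$ extends uniquely to a continuous $G(\A)$-map $V\to V'$. If the former is onto, the latter is onto and has a continuous linear section.
\item Taking closures is a bijection from the direct sum decompositions of the module $V_{(K_\infty)}$ onto the decompositions of $V$ into a locally convex direct sum of subrepresentations.
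\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Y\subseteq V_{(K_\infty)}$ be a submodule and let $U_n$ be the closure of $Y\cap V_n$ in $V_n$. Put $U_0=V_0=0$. We have $U_n\cap V_{n-1}=U_{n-1}$, because both sides have the same $K_\infty$-finite vectors. By (CW), $U_{n-1}$ has a topological complement $U_n'$ in $U_n$. Applied to $V_{n-1}\oplus U_n\to V_n$, (CW) also shows that $V_{n-1}+U_n$ has a topological complement $U_n''$ in $V_n$. By the open mapping theorem, $V_n=V_{n-1}\oplus U'_n\oplus U''_n$ topologically. Hence
$$V=\bigoplus_nU'_n\ \oplus\ \bigoplus_nU''_n$$
as a locally convex direct sum. Its first summand is $U:=\bigcup U_n$. So $U$ is closed and complemented, it is the closure of $Y$, and $U_{(K_\infty)}=Y$. It is stable under $G_\infty$ because each $U_n$ is, and under $G(\A_f)$ by continuity.

The displayed decomposition also gives the asserted topologies of $U$ and $V/U$. In particular $V/U$ is complete and barrelled, so the separately continuous action of $G(\A)$ on it is continuous. Finally, every closed invariant subspace $U$ arises in this way from $Y=U_{(K_\infty)}$, since $Y\cap V_n$ is dense in $U\cap V_n$.

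(2) Each $(V_n)_{(K_\infty)}$ is finitely generated, so it is mapped into some $V'_m$. The extensions given by (CW) are compatible and define a continuous map. It is $G(\A_f)$-equivariant by density. In particular, isomorphisms extend to isomorphisms. If the homomorphism is onto and $U$ is the closure of its kernel, we therefore get $V/U\cong V'$, and (1) provides the section.

(3) A decomposition of $V_{(K_\infty)}$ has countably many non-zero summands. By (1), the locally convex direct sum of their closures is of CW-type and has the same $K_\infty$-finite vectors as $V$. By (2) its natural map to $V$ is an isomorphism. The converse is clear.
\end{proof}

Applying (1) twice proves the conjecture of \cite{GZ}, \S3.1:

\begin{cor}\label{cor:conj}
Let $U'\subseteq U$ be closed $G(\A)$-stable subspaces of $\calA^\infty_\J(G)$. Then $U=\lim U^{K_n,\J^n}$ topologically, and $U/U'$ is a complete LF-space on which $G(\A)$ acts continuously.
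\end{cor}

\subsection{Smooth Eisenstein series}
We give each space $I^G_P(\tilde\pi)^{K_n}$ the usual Fr\'echet topology of a smooth induced representation. Its tensor product with the distributions of order $\leq n$ at $\lambda_0$ is a finite sum of representations induced from Casselman--Wallach representations of $L_\infty$, hence Casselman--Wallach. So $I^G_P(\tilde\pi)\otimes S(\check\fa^G_{P,\C})$ is of CW-type.

By Lapid's theorem, \cite{lapid}, Thm.\ 2.2, the Eisenstein series of every $f\in I^G_P(\tilde\pi)^{K_n}$ continues meromorphically. Moreover, for each $g\in G(\A)$ the function $q(\lambda)E(f,\lambda)(g)$ is holomorphic near $\lambda_0$ and continuous in $f$, uniformly for $\lambda$ near $\lambda_0$. Thus \eqref{eq:Eis} makes sense for all smooth $f$.

\begin{thm}\label{thm:eis}
Formula \eqref{eq:Eis} defines a continuous, surjective $G(\A)$-map
$$\Eis:I^G_P(\tilde\pi)\otimes S(\check\fa^G_{P,\C})\longrightarrow\calA^\infty_\varphi ,$$
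which has a continuous linear section.
\end{thm}

\begin{proof}
By Prop.\ \ref{prop:dict}, the surjection $\calI\otimes S(\check\fa^G_{P,\C})\to\calA_\varphi$ extends to a map $\overline{\Eis}$ with these properties. Fix $\partial$, $n$ and $g$. Both $\overline{\Eis}(f\otimes\partial)(g)$ and $\Eis(f\otimes\partial)(g)$ are continuous in $f\in I^G_P(\tilde\pi)^{K_n}$, the latter by Lapid's theorem and Cauchy's formula. They agree for $K_\infty$-finite $f$, hence for all $f$.
\end{proof}

\section{The lattice of intertwining operators}

\subsection{The lattice and its stabilizer}\label{sect:lattice}
Fix $\varphi\in\Phi_\J$, represented by $(P,\tilde\pi,\lambda_0)$. We drop the subscript $\pi$ when no confusion can arise. Let $\calO=\C[[\lambda-\lambda_0]]$, with fraction field $\calK$, and let
$$W=W_\pi:=\{w\in W(L)\mid wLw^{-1}=L,\ w\tilde\pi\cong\tilde\pi,\ w\lambda_0=\lambda_0\}.$$
This finite group acts faithfully on $\check\fa^G_P$, and hence on $\calO$ and $\calK$.

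Let $\calM=\Hom_{L(\A)}(\tilde\pi,\calA^\infty_{cusp}([L]))$, and let $I$ be the $K_\A$-finite part of the representation induced from the abstract representation $\tilde\pi$. Then $\calI=\calM\otimes I$. For $w\in W(L)$, conjugation by a representative in $G(F)$ identifies $\calM$ with the multiplicity space of $w\tilde\pi$, so that $\calI_w=\calM\otimes I_w$. The integral defining $M(w,\lambda)$ makes sense on $I$ and does not involve the embedding of $\tilde\pi$. Therefore $M(w,\lambda)=1\otimes N(w,\lambda)$, with a meromorphic operator $N(w,\lambda):I\to I_w$.

If $w\in W$, then $\calI_w=\calI$, and we use a chosen isomorphism $w\tilde\pi\cong\tilde\pi$ to regard $N(w,\lambda)$ as an operator on $I$. As an operator on $\calI=\calM\otimes I$ we then have
\begin{equation}\label{eq:TN}
M(w,\lambda)=T_w\otimes N(w,\lambda),\qquad T_w\in\GL(\calM),\quad w\in W.
\end{equation}

Put $\calX=I^\vee\otimes\calK$. We view its elements as families $\ell(\lambda)$ of linear forms on $I$. The algebra $\bH$ acts $\calK$-linearly on $\calX$ from the right, through the induced action with parameter $\lambda$. For $w\in W$, the operator
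$$(n_w\ell)(\lambda):=\ell(w^{-1}\lambda)\circ N(w^{-1},\lambda)$$
is $w$-semilinear and commutes with $\bH$. By (E1), the same formula with $M$ in place of $N$ defines an action of $W$ on $\calI^\vee\otimes\calK=\Hom_\C(\calM,\calX)$. By \eqref{eq:TN}, it follows that
$$\sC:=\bigoplus_{w\in W}\C\,n_w$$
is a twisted group algebra of $W$, and that $n_w\mapsto T_{w^{-1}}^{-1}$ makes $\calM$ a $\sC$-module. The $W$-invariants in $\calI^\vee\otimes\calK$ are $\Hom_\sC(\calM,\calX)$. The algebra $\sC$ is semisimple, and the crossed product $\calK\sC=\bigoplus_w\calK n_w$ is central simple over $\calK^W$.

\begin{defn}\label{def:E}
For $w\in W(L)$ let $\Lambda_w:=(I_w^\vee\otimes\calO)\circ N(w,\lambda)\subseteq\calX$. We put
$$\Lambda:=\sum_{w\in W(L)}\Lambda_w,\qquad \calE=\calE_\pi:=\{h\in\calK\sC\mid h\Lambda\subseteq\Lambda\}.$$
\end{defn}

Each $\Lambda_w$ is stable under $\calO$ and $\bH$, and $n_u\Lambda_w=\Lambda_{wu^{-1}}$ for $u\in W$ by (E1). Hence $\calO\sC\subseteq\calE$. Each $\Lambda e$ is a finitely generated $\calO$-module which spans $\calX e$. If $\Lambda e\neq0$, the simple algebra $\calK\sC$ acts faithfully on $\calX e$, so $\calE$ embeds into $\End_{\calO^W}(\Lambda e)$. Consequently $\calE$ is a finitely generated module over the complete noetherian local ring $\calO^W$.

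\subsection{The dual of a cuspidal support component}

\begin{prop}\label{prop:dual}
As right $\bH$-modules, $\calA_\varphi^\vee\cong\Hom_\sC(\calM,\Lambda)$.
\end{prop}

\begin{proof}
Let $\ell\in\calA_\varphi^\vee$ and $f\in\calI$. Applying $\ell$ to the Taylor coefficients of $q(\lambda)E(f,\lambda)$ at $\lambda_0$ gives an element of $\calO$. We divide it by $q$ and call the result $\hat\ell(f)$. The map $\ell\mapsto\hat\ell$ from $\calA_\varphi^\vee$ to $\calI^\vee\otimes\calK$ is $\bH$-equivariant. It is injective, because the Taylor coefficients span $\calA_\varphi$. We determine its image.

Given $f$, we may replace $q$ by a non-zero polynomial multiple. This does not change $\hat\ell(f)$. Nor does it change the span of the Taylor coefficients: since $\calO$ is a domain, the same linear forms annihilate both spans. So we may assume that all $q(\lambda)M(w,\lambda)f$ are holomorphic at $\lambda_0$.

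For $w\in W(L)$ and $Q=P_w$, let $\calC_w$ be the span of the Taylor coefficients at $\mu=w\lambda_0$ of the functions $e^{\<\mu+\rho_Q,H_Q(\cdot)\>}f'$, $f'\in\calI_w$. It is the tensor product of $\calI_w$ with a space of exponential polynomials, and depends only on the coset $wW$. For different cosets with the same $Q$, either the exponents or the cuspidal representations differ, so the sum of the corresponding spaces is direct. By (E2) and the injectivity of the constant terms, we obtain an embedding
$$\calA_\varphi\hookrightarrow\bigoplus_{w\in W(L)/W}\calC_w .$$
Hence $\calA_\varphi^\vee$ is spanned by the restrictions of the spaces $\calC_w^\vee$.

An element of $\calC_w^\vee$ is the same as a formal power series $\ell'(\mu)$ at $w\lambda_0$ with coefficients in some $\calI_w^\vee e$. Namely, $\ell'(\mu)(f')$ is its value on $e^{\<\mu+\rho_Q,H_Q(\cdot)\>}f'$. If $\ell$ is its restriction to $\calA_\varphi$, then (E2) and (E1) give
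$$\hat\ell(\lambda)=\sum_{u\in W}\ell'(wu\lambda)\circ M(wu,\lambda)=\sum_{u\in W}u^{-1}\cdot\big(\ell'(w\lambda)\circ M(w,\lambda)\big).$$
As $\ell'$ varies, $\ell'(w\lambda)\circ M(w,\lambda)$ runs through $\Hom_\C(\calM,\Lambda_w)$. So the image of $\ell\mapsto\hat\ell$ is the image of $\Hom_\C(\calM,\Lambda)$ under averaging over $W$. This is $\Hom_\sC(\calM,\Lambda)$.
\end{proof}

No information is lost in passing to the dual. Indeed, the subspace of $e\calA_\varphi$ killed by $\J^k$ has finite dimension by Harish-Chandra's theorem, and its dual is $\calA_\varphi^\vee e/\calA_\varphi^\vee e\J^k$. So $\calA_\varphi$ is the space of $K_\A$-finite linear forms on $\calA_\varphi^\vee$ that are killed by a power of $\J$. Together with Prop.\ \ref{prop:dict}, this gives
\begin{equation}\label{eq:hom}
\Hom_{G(\A)}(\calA^\infty_\varphi,\calA^\infty_{\varphi'})=\Hom_\bH(\calA_\varphi,\calA_{\varphi'})=\Hom_\bH(\calA_{\varphi'}^\vee,\calA_\varphi^\vee).
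\end{equation}

\subsection{Homomorphisms between induced families}

\begin{lem}\label{lem:generic}
Let $\calX'$ be attached to a datum $(P,\tilde\pi',\lambda_0)$ with the same $P$ and $\lambda_0$. The space of $\calK$-linear $\bH$-maps $\calX'\to\calX$ has dimension one if $\tilde\pi'\cong\tilde\pi$, and is zero otherwise.
\end{lem}

\begin{proof}
{\it Step 1}: Let $\lambda$ be a complex parameter such that $\mu=\re\lambda-\rho_P$ is dominant. We prove the analogous assertion for homomorphisms $u:I(\lambda)\to I'(\lambda)$ between the induced modules, by the limit argument of Langlands, \cite{langlands}, \S3.

Let $S$ be a finite set of places outside of which all data are non-archimedean and unramified. On the vectors that are spherical outside $S$, $u$ gives a map $u_S$ between the corresponding induced modules for $G(F_S)$. By (CW), $u_S$ and its transpose $u_S^t$ extend to smooth vectors. Let $\bar N$ be the unipotent radical opposite to $N$. For a smooth vector $f$, a smooth vector $f^\vee$ of the contragredient induced representation, and $a\in A_P(F_S)$, we have
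$$\<a\cdot f,f^\vee\>=\omega(a)\,e^{\<\lambda-\rho_P,H_P(a)\>}\int_{\bar N(F_S)}\big\<f(\bar n),f^\vee(a\bar na^{-1})\big\>\,d\bar n ,$$
where $\omega$ is the unitary central character of $\tilde\pi_S$. Let $a$ run through the powers of an element which contracts $\bar N(F_S)$. Then $\<\mu,H_P(a\bar na^{-1})\>\geq\<\mu,H_P(\bar n)\>-C$, with $C$ independent of $a$ and $\bar n$. So the integrand is bounded by a constant times the integrable function $e^{\<2\rho_P,H_P(\bar n)\>}$, and
$$e^{-\<\mu,H_P(a)\>}\,|\<a\cdot f,f^\vee\>|\longrightarrow\Big|\Big\<\int_{\bar N(F_S)}f(\bar n)\,d\bar n,\ f^\vee(1)\Big\>\Big| .$$
The last integral takes every value in $\tilde\pi_S$ as $f$ varies. Hence $f^\vee(1)=0$ if and only if the limit is zero for all $f$. The same criterion holds for $\tilde\pi'$.

It follows that $u_S^t$ maps functions vanishing at $1$ to functions vanishing at $1$. By equivariance, $u_S^t$ is therefore induced from an $L(F_S)$-map between the contragredients of $\tilde\pi'_S$ and $\tilde\pi_S$. Since $S$ may be arbitrarily large, $u=0$ unless $\tilde\pi\cong\tilde\pi'$, and $u$ is a scalar if $\tilde\pi=\tilde\pi'$.

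{\it Step 2}: A homomorphism preserves $K_\A$-types, which have finite multiplicity. So it is a solution of a countable system of linear equations in its matrix entries, each equation involving finitely many entries. The coefficients generate a countable ring $B$ of entire functions of $\lambda$. Choose $\lambda$ as in Step 1 such that no non-zero element of $B$ vanishes at $\lambda$. Then $\C$, by evaluation at $\lambda$, and $\calK$, by expansion at $\lambda_0$, are both extensions of the fraction field of $B$. Over either field the solution space is the dual of the scalar extension of one and the same cokernel. Its dimension over $\calK$ is therefore the one found in Step 1.
\end{proof}

\begin{prop}\label{prop:end}
We have $\End_\bH(\Lambda)=\calE$. If $\Lambda'$ is attached to a class $\varphi'\neq\varphi$, represented by $(P',\tilde\pi',\lambda_0')$, and if $\dim\fa_{P'}\leq\dim\fa_P$, then $\Hom_\bH(\Lambda',\Lambda)=0$.
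\end{prop}

\begin{proof}
Let $\varphi'$ be any class with $\dim\fa_{P'}\leq\dim\fa_P$, possibly $\varphi$ itself, and let $u:\Lambda'\to\Lambda$ be a non-zero $\bH$-map. Note that $u$ is not assumed to be compatible with the power series rings.

Fix a Cartan subalgebra $\mathfrak h$ of $\g$ containing $\fa_{P_0}$, where $P_0$ is the minimal standard parabolic subgroup. Let $\chi\in\mathfrak h_\C^*$ represent the infinitesimal character of $\tilde\pi$. It is orthogonal to $\check\fa^G_P$, because $\tilde\pi$ is trivial on $A_P^\R$. An element $z\in\calZ(\g)$ acts on $\calX$ by the polynomial $z(\chi+\lambda)$. Let $\hat\calZ$ be the completion of $\calZ(\g)$ at $\chi+\lambda_0$, and $\calZ_0=\hat\calZ/\p$ its image in $\calO$. As $\C[\lambda]$ is finite over $\calZ(\g)$, the ring $\calO=\calZ_0[\lambda]$ is finite over $\calZ_0$. In particular $\dim\calZ_0=\dim\check\fa^G_P$.

The map $u$ commutes with $\calZ(\g)$. So both classes have the same infinitesimal character: otherwise some $z$ would be invertible on $\Lambda'e$ and topologically nilpotent on $\Lambda e$. Then $u$ is $\hat\calZ$-linear, since $\Lambda'e$ and $\Lambda e$ are finitely generated over $\hat\calZ$. As $\Lambda$ is torsion-free over $\calZ_0$, we get $\p'\subseteq\p$. Comparing dimensions gives $\p'=\p$ and $\dim\fa_{P'}=\dim\fa_P$. Hence $u$ extends to a map $\calX'\to\calX$ which is linear over the fraction field $\calK_0$ of $\calZ_0$.

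Let $\iota$ be a $\calK_0$-embedding of $\calK'$ into an algebraic closure of $\calK$. The points $\chi'+\iota(\lambda')$ and $\chi+\lambda$ give the same value to every $z\in\calZ(\g)$. Hence
$$\chi'+\iota(\lambda')=w(\chi+\lambda)$$
for some $w$ in the Weyl group of $\g_\C$. The coordinates of $\lambda$ are algebraically independent over $\C$, so $w$ maps $\check\fa^G_P$ onto $\check\fa^G_{P'}$. By orthogonality, $w\chi=\chi'$ and $\iota(\lambda')=w\lambda$. Thus $\iota$ maps $\calO'=\calZ_0[\lambda']$ isomorphically onto $\calO$. It follows that $w\lambda_0=\lambda_0'$ and that $\iota$ is the substitution $\lambda'=w\lambda$.

Elements of $\fa_{P_0}$ that are conjugate under the absolute Weyl group are conjugate under the relative one, as one sees from their dominant representatives. Applied to a generic element, this shows that $w$ agrees on $\check\fa^G_P$ with an element of $W(L)$ satisfying $P_w=P'$. We denote that element by $w$ again.

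Since all embeddings $\iota$ land in $\calK$, we have an $\bH$-equivariant decomposition
$$\calX'\otimes_{\calK_0}\calK=\bigoplus_\iota\ \calX'\otimes_{\calK',\iota}\calK .$$
Accordingly $u=\sum u_\iota$, where $u_\iota:\calX'\to\calX$ is an $\iota$-semilinear $\bH$-map. The summand indexed by $\iota$ is dual to the family induced from $(P',\tilde\pi')$ with parameter $w\lambda$. The intertwining operator of $w^{-1}$ is invertible over $\calK$ by (E1), and identifies this family with the one induced from $(P,w^{-1}\tilde\pi')$ with parameter $\lambda$. By Lem.\ \ref{lem:generic}, $u_\iota\neq0$ implies $\tilde\pi'\cong w\tilde\pi$, and then $u_\iota$ is unique up to a factor in $\calK$.

We conclude that $\varphi'=\varphi$. For $\Lambda'=\Lambda$, we conclude that each non-zero $u_\iota$ lies in $\calK n_{w^{-1}}$ with $w\in W$. So $u\in\calK\sC$, that is, $u\in\calE$. The inclusion $\calE\subseteq\End_\bH(\Lambda)$ is clear.
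\end{proof}

\section{Main results: Indecomposable summands and $R$-groups}

\subsection{The finest decomposition}
The algebra $\calE$ is finite over a complete noetherian local ring with residue field $\C$. Hence it has finitely many simple modules $\tau$, all of finite dimension. Each has a projective cover $\calE\epsilon_\tau$, where $\epsilon_\tau$ is an idempotent and $\epsilon_\tau\calE\epsilon_\tau$ is local. A finitely generated projective module $Y$ is the direct sum of these covers, with multiplicities $\dim\Hom_\calE(Y,\tau)$. See \cite{lam}, \S\S23--25. We put
$$m(\tau):=\dim\Hom_\sC(\calM,\tau).$$

\begin{thm}\label{thm:main}
For every $\varphi\in\Phi_\J$ there is a finite decomposition of $G(\A)$-representations
\begin{equation}\label{eq:main}
\calA^\infty_\varphi\cong\bigoplus_{\tau,\ m(\tau)>0}\big(\calA^\infty_{\varphi,\tau}\big)^{m(\tau)}
\end{equation}
with the following properties.
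\begin{enumerate}
\item Each $\calA^\infty_{\varphi,\tau}$ has a local endomorphism ring, and so is indecomposable. Different pairs $(\varphi,\tau)$ give non-isomorphic representations.
\item The decompositions \eqref{eq:main} together express $\calA^\infty_\J([G])$ as a locally convex direct sum. Every other such decomposition into subrepresentations has a refinement which is the image of this one under an automorphism.
\item $\End_{G(\A)}(\calA^\infty_\varphi)\cong\End_\calE(\calE\otimes_\sC\calM)$. This ring has centre $\calO^W$ and is an order in the central simple $\calK^W$-algebra $(\calK\otimes\End_\C\calM)^W$ of degree $m(\tilde\pi)$.
\item If $\varphi'\neq\varphi$ and $\dim\fa_{P'}\leq\dim\fa_P$, then $\Hom_{G(\A)}(\calA^\infty_\varphi,\calA^\infty_{\varphi'})=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\sC$ is semisimple, the $\calE$-module $Y=\calE\otimes_\sC\calM$ is projective. By adjunction, $Y\cong\bigoplus_\tau(\calE\epsilon_\tau)^{m(\tau)}$. By Prop.\ \ref{prop:dual},
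$$\calA_\varphi^\vee\cong\Hom_\sC(\calM,\Lambda)=\Hom_\calE(Y,\Lambda).$$
By Prop.\ \ref{prop:end}, the contravariant functor $\Hom_\calE(\,\cdot\,,\Lambda)$ is fully faithful on finitely generated projective modules. Together with \eqref{eq:hom} this gives an isomorphism of rings
$$\End_{G(\A)}(\calA^\infty_\varphi)\cong\End_\calE(Y).$$
It carries the decomposition of $Y$ to a decomposition \eqref{eq:main}, and preserves the endomorphism rings of the summands and the isomorphisms between them. This proves (1) for fixed $\varphi$.

The module $\calA_\varphi^\vee$ is a direct summand of $\Lambda^{m(\tilde\pi)}$, and similarly for $\varphi'$. So (4) follows from \eqref{eq:hom} and Prop.\ \ref{prop:end}. An isomorphism $\calA^\infty_{\varphi,\tau}\cong\calA^\infty_{\varphi',\tau'}$ gives non-zero maps in both directions, so it forces $\varphi=\varphi'$. This completes (1).

The ring $\End_\calE(Y)$ is finite and torsion-free over $\calO^W$. Its tensor product with $\calK^W$ is
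$$\End_{\calK\sC}(\calK\otimes\calM)=(\calK\otimes\End_\C\calM)^W ,$$
which by Galois descent is central simple of degree $m(\tilde\pi)$. So the centre of $\End_\calE(Y)$ lies in $\calK^W$ and is integral over the normal ring $\calO^W$. This proves (3).

The first assertion of (2) follows from \eqref{eq:FS} and Prop.\ \ref{prop:dict}. By the same proposition, it suffices to prove the second one for the module $\calA_\J([G])$. We have written this module as a direct sum of countably generated modules with local endomorphism rings. By the theorem of Crawley--J\'onsson--Warfield, every direct summand of such a module is again a direct sum of this kind. By Azumaya's theorem, any two decompositions of this kind have the same summands up to isomorphism, with the same multiplicities. See \cite{AF}, Thm.\ 26.5 and Thm.\ 12.6. The sum of the isomorphisms between corresponding summands is the required automorphism.
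\end{proof}

For $P=G$ we have $\calE=\C$, and \eqref{eq:main} is the decomposition of the cuspidal forms into irreducibles given in \cite{GZ}.

\begin{cor}\label{cor:GL}
If $m(\tilde\pi)=1$, for instance if $L$ is a torus, then $\calA^\infty_\varphi$ is indecomposable and its endomorphism ring is $\calO_\pi^{W_\pi}$. For $G=\GL_n$,
$$\End_{G(\A)}\big(\calA^\infty_\J([G])\big)\cong\prod_{\varphi\in\Phi_\J}\calO_\pi^{W_\pi},$$
and the direct summands of the representation $\calA^\infty_\J([G])$ are exactly the partial sums of $(*)$.
\end{cor}

\begin{proof}
The first assertion follows from Thm.\ \ref{thm:main}.(3). For $\GL_n$ we always have $m(\tilde\pi)=1$, by \cite{shalika}. By \cite{JS}, Thm.\ 4.4, representations induced from non-associate cuspidal data have no common irreducible subquotient. So there are no non-zero homomorphisms between different summands of $(*)$. This gives the product formula, and the idempotents of the product give the last assertion.
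\end{proof}

\subsection{The $R$-group}\label{sect:R}
An element $w\in W$ fixes the dominant vector $\re\lambda_0$. So it lies in the Levi subgroup of a standard $Q\supseteq P$ with $\re\lambda_0\in\check\fa^G_Q$. By (E3), $N(w,\lambda)$ is holomorphic at $\lambda_0$. Hence every $n_w$ preserves $\Lambda_1=I^\vee\otimes\calO$.

Let $s\in W$ act on $\check\fa^G_P$ as a reflection, with fixed hyperplane $\alpha_s=0$. We call $s$ {\it scalar} if $N(s,\lambda)$ is a scalar operator on this hyperplane, that is, if $n_s$ is a scalar on $\Lambda_1/\alpha_s\Lambda_1$. The scalar is constant, because $n_s^2\in\C^*$. The scalar reflections generate a normal reflection subgroup $W^0$ of $W$, and every reflection in $W^0$ is conjugate to one of them, hence scalar. We have
$$W=W^0\rtimes R,$$
where the {\it $R$-group} $R=R_\pi$ is the stabilizer of a chamber of $W^0$. Put $\sC_R=\bigoplus_{r\in R}\C n_r$.

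For $w\in W^0$ the operator $N(w,\lambda_0)$ is a scalar, and we normalize it to be $1$. Then $w\mapsto n_w$ is a homomorphism on $W^0$, compatible with conjugation by all $n_u$, $u\in W$. For a scalar reflection $s$, the divided difference operator
$$D_s:=\alpha_s^{-1}(1-n_s)$$
preserves $\Lambda_1$. We recall that $\calO$ is free of rank $|W^0|$ over $\calO^{W^0}$, and that $\calO$ and the $D_s$ generate the nil-Hecke algebra $\mathcal N\cong\End_{\calO^{W^0}}(\calO)$, cf.\ \cite{BGG,demazure}. The algebra
$$\calE_0:=\bigoplus_{r\in R}\mathcal N n_r\subseteq\calK\sC$$
is a free left $\calO$-module and preserves $\Lambda_1$.

\begin{lem}\label{lem:E0}
We have $\calO\sC\subseteq\calE\subseteq\calE_0$.
\end{lem}

\begin{proof}
Only the second inclusion is in question. Since $\calE_0$ is free over the normal ring $\calO$, it suffices to show, for every prime $\p\subset\calO$ of height one, that
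$$\calE_\p:=\{h\in\calK\sC\mid h\Lambda\subseteq\calO_\p\Lambda\}\ \subseteq\ \calO_\p\calE_0 .$$
The inertia group $W_\p$ is $\{1,s\}$ if $\p=(\alpha_s)$ for a reflection $s\in W$, and is trivial otherwise.

The set $\calE_\p$ is stable under left multiplication by $\calO_\p$, and under right multiplication by $\calO$ and by the $n_w$. Right multiplication by $y\in\calO$ acts on $\calK n_w$ as the scalar $w(y)$. For a generic linear form $y$ in $\lambda-\lambda_0$, the elements $w(y)$ belonging to different cosets $W_\p w$ are distinct modulo $\p$. By the Chinese remainder theorem, the projection of $\calK\sC$ onto the terms of one coset is then a polynomial over $\calO_\p$ in this operator. So it preserves $\calE_\p$. After multiplying on the right by some $n_w$, we only have to treat elements $h\in\calE_\p$ supported on $W_\p$.

If $h\in\calK$, then $h\in\calO_\p$, because $h$ preserves a non-zero finitely generated torsion-free $\calO_\p$-module. It remains to treat $\p=(\alpha_s)$ and $h=a+a'n_s$. The hyperplane $\alpha_s=0$ contains $0$, so by (E3) it is not a polar hyperplane of any $N(w,\lambda)$, $w\in W(L)$. Thus $\calO_\p\Lambda=\calO_\p\Lambda_1$. The elements $\alpha_sh+h\alpha_s=2\alpha_sa$ and $\alpha_sh-h\alpha_s=2\alpha_sa'n_s$ lie in $\calE_\p$. So $\alpha_sa$ and $\alpha_sa'$ lie in $\calO_\p$. Their residue classes $\bar a,\bar a'$ satisfy
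$$\bar a+\bar a'n_s=0\quad\text{on}\quad\calO_\p\Lambda_1/\alpha_s\calO_\p\Lambda_1 .$$
If both vanish, then $h\in\calO_\p\sC$. Otherwise $s$ is scalar and $\bar a'=-\bar a$, so that $h\in\calO_\p+\calO_\p D_s$.
\end{proof}

\begin{thm}\label{thm:R}
The number $\sum_\tau m(\tau)$ of indecomposable summands of $\calA^\infty_\varphi$ satisfies
$$\mathrm{length}_\sC(\calM)\ \leq\ \sum_\tau m(\tau)\ \leq\ \mathrm{length}_{\sC_R}(\calM).$$
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] all $M(w,\lambda)$, $w\in W(L)$, are holomorphic at $\lambda_0$;
\item[(ii)] $T_s$ is a scalar for every scalar reflection $s$.
\end{enumerate}
Then the isomorphism classes of indecomposable summands of $\calA^\infty_\varphi$ correspond bijectively to the simple $\sC_R$-modules occurring in $\calM$, and the multiplicities agree.
\end{thm}

\begin{proof}
We first decompose $\calE_0\otimes_\sC\calM$. Let $\mathfrak m_0$ be the maximal ideal of $\calO^{W^0}$, and $\bar\calO=\calO/\mathfrak m_0\calO$ the coinvariant algebra. The two-sided ideal $\mathfrak m_0\calE_0$ is nilpotent modulo the maximal ideal of $\calO^W$, so it lies in the radical. Since $R$ acts on $\bar\calO$, the quotient by this ideal is isomorphic to $\End_\C(\bar\calO)\otimes\sC_R$. Hence the simple $\calE_0$-modules are the $\bar\calO\otimes\kappa$, with $\kappa$ a simple $\sC_R$-module.

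As a $W$-module, the polynomial ring on $\check\fa^G_{P,\C}$ is the tensor product of $\bar\calO$ with the ring of $W^0$-invariants. Specializing the invariants at an $R$-fixed point of the chosen chamber gives $\bar\calO\cong\C[W/R]$. So $\bar\calO\otimes\kappa$, as a $\sC$-module, is induced from $\kappa$. By Frobenius reciprocity, the projective cover of $\bar\calO\otimes\kappa$ occurs in $\calE_0\otimes_\sC\calM$ with multiplicity
\begin{equation}\label{eq:mult}
\dim\Hom_\sC(\calM,\bar\calO\otimes\kappa)=\dim\Hom_{\sC_R}(\calM,\kappa).
\end{equation}
This holds for any finite-dimensional $\sC$-module in place of $\calM$.

Extension of scalars along $\sC\subseteq\calE\subseteq\calE_0$ takes non-zero projective modules to non-zero ones. So it cannot decrease the number of indecomposable summands. This proves the inequalities.

In case (i) we have $\Lambda=\Lambda_1$. So $\calE=\calE_0$ by Lem.\ \ref{lem:E0}, and \eqref{eq:mult} gives the claim. In case (ii), $W^0$ acts on $\calM$ by a character. A simple $\sC$-submodule $\calM'$ of $\calM$ is then simple over $\sC_R$ and determined by its restriction. By \eqref{eq:mult}, $\calE_0\otimes_\sC\calM'$ is indecomposable and determines $\calM'$. The same is therefore true of $\calE\otimes_\sC\calM'$, which gives the claim.
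\end{proof}

Condition (i) holds if $\re\lambda_0=0$. Condition (ii) holds if $m(\tilde\pi)=1$ or if $W$ contains no reflection, e.g., if $\lambda_0$ is regular. If $P$ is maximal, then $\lambda_0=0$ or $W=1$, so one of the conditions always holds.

\subsection{An example on $\SO_{12}$}
We show that the last assertion of Thm.\ \ref{thm:R} needs a hypothesis.

Let $\Gamma=(\Z/3)^2\rtimes\Z/4$ be the Frobenius group of order $36$. It has two irreducible representations $\phi_1,\phi_2$ of dimension $4$. They are orthogonal, have the same determinant, and are induced from characters of $(\Z/3)^2$. Put $\phi=\phi_1\oplus\phi_2:\Gamma\to\SO_8(\C)$. Its restriction to $(\Z/3)^2$ is the sum of all non-trivial characters, and its restriction to $\Z/4$ is twice the regular representation. Hence {\it every $\phi(\gamma)$ has the eigenvalue $1$}.

Like every finite group, $\Gamma$ is the Galois group of an everywhere unramified extension $F'/F$ of totally complex number fields. We fix such an extension. By cyclic automorphic induction \cite{AC}, $\phi_1$ and $\phi_2$ correspond to distinct cuspidal representations of $\GL_4(\A)$ of orthogonal type.

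Let $\sigma=\bigotimes\sigma_v$ be the everywhere spherical representation of the split group $\SO_8(\A)$ with parameter $\phi$. Each $\sigma_v$ is a constituent of a unitary principal series whose last inducing character is trivial. In particular $\sigma_v$ is stable under conjugation by $\mathrm O_8(F_v)$. We use two published facts.
\begin{itemize}
\item By Arthur's multiplicity formula, \cite{arthur}, Thm.\ 1.5.2, $\sigma$ occurs in the discrete spectrum with multiplicity two, since both $\phi_i$ have even dimension. As $\sigma$ is tempered, both copies are cuspidal.
\item By \cite{AG}, the part of the discrete spectrum of $\mathrm O_8(\A)$ with generic parameters is multiplicity-free. So conjugation by a rational reflection does not act as a scalar on the multiplicity space of $\sigma$.
\end{itemize}
Let $G$ be the split group $\SO_{12}$, let $L=\GL_1\times\GL_1\times\SO_8$ and $\tilde\pi=1\otimes1\otimes\sigma$. We write $\lambda=(x,y)$.

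\begin{prop}\label{prop:ex}
For both $\lambda_0=(i,0)$ and $\lambda_0=(1,0)$, the group $W$ has order two, $R=1$, and $\calM$ is the regular representation of $W$. In both cases $\calA^\infty_\varphi$ is the sum of two indecomposable representations. They are isomorphic for $\lambda_0=(i,0)$, and not isomorphic for $\lambda_0=(1,0)$.
\end{prop}

\begin{proof}
{\it Step 1}: The group $W(L)$ is dihedral of order $8$, generated by $t:(x,y)\mapsto(y,x)$ and $s:(x,y)\mapsto(x,-y)$. The element $s$ acts on $\SO_8$ through a reflection. So all of $W(L)$ fixes $\tilde\pi$, we have $W=\{1,s\}$ at both points, and $T_s$ is not a scalar.

We may write $N(w,\lambda)=c_w(\lambda)\bigotimes_vN_v(w,\lambda)$, where the local operators fix the spherical vectors and are holomorphic on the closed positive chamber. By the Gindikin--Karpelevich formula, $c_w$ is, up to a constant, a product over the positive roots made negative by $w$. With completed $L$-functions, the factors of the roots $x\pm y$, $x$ and $y$ are
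$$\frac{\zeta_F(x\pm y)}{\zeta_F(x\pm y+1)},\qquad\frac{L(x,\phi)}{L(x+1,\phi)},\qquad\frac{L(y,\phi)}{L(y+1,\phi)}.$$
Let $z$ be the last coordinate of the torus of $\SO_8$. In the absolute Weyl group, $s$ is the product of the reflections in $y-z$ and $y+z$. For $y=0$ the local inducing character is trivial on both coroots, so the corresponding normalized operators are the identity. Hence $s$ is scalar, and $R=1$.

Thus $\calM$ is the regular representation of $W$. With $\epsilon_\pm=\frac12(1\pm n_s)$, we have $\calE\otimes_\sC\calM=\calE\epsilon_+\oplus\calE\epsilon_-$. Both summands are indecomposable by Thm.\ \ref{thm:R}, and they are isomorphic for $\lambda_0=(i,0)$ by condition (i).

{\it Step 2}: Let $\lambda_0=(1,0)$, and suppose that $\calE\epsilon_+\cong\calE\epsilon_-$. An isomorphism is given by an element of $\epsilon_+\calE\epsilon_-$. It remains an isomorphism over $\calE_0=\End_{\calO^W}(\calO)$, so it generates $\epsilon_+\calE_0\epsilon_-=\calO^WD_s$. Therefore $D_s\in\calE$, that is, $(1-n_s)\Lambda\subseteq y\Lambda$.

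Let $\Omega=\{s,ts,sts,w_0\}$, where $w_0=tsts$, and put $\Lambda_\Omega=\sum_{w\in\Omega}\Lambda_w$. Then
$$\Lambda=\Lambda_\Omega+n_s\Lambda_\Omega\subseteq\Lambda_\Omega+y\Lambda .$$
By Nakayama's lemma, applied to each $\Lambda e$, we get $\Lambda=\Lambda_\Omega$. In particular, on each $eI$ there is an identity
$$N(t,\lambda)=\sum_{w\in\Omega}B_w(\lambda)N(w,\lambda)$$
with matrices $B_w$ over $\calO$. At $\lambda_0$ the factors of the roots $x\pm y$ have simple poles along $x\pm y=1$, and the other two factors are units. Among the elements of $\Omega$, only $w_0$ makes $x-y$ negative. Taking residues along the line $x-y=1$, we obtain on this line
\begin{equation}\label{eq:res}
\bigotimes_vN_v(t,\lambda)=\frac{B(\lambda)}{x+y-1}\ \bigotimes_vN_v(w_0,\lambda),
\end{equation}
where $B$ is a matrix of formal power series at $\lambda_0$.

{\it Step 3}: Let $v$ be a finite place which splits completely in $F'$. Then $\sigma_v$ is the full principal series induced from the trivial character. The image of $N_v(t,\lambda_0)$ is the representation $J_v$ induced from the character $|\det|^{1/2}\otimes1$ of $\GL_2\times\GL_1^4$. We have $N_v(w_0,\lambda_0)=N_v(sts,t\lambda_0)N_v(t,\lambda_0)$.

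On $J_v$, the operator $N_v(sts,t\lambda_0)$ is a product of holomorphic operators. They move the block $\GL_2$ past the four factors $\GL_1$, apply the intertwining operator of $\GL_2\subset\SO_4$, and move the block back. All intermediate representations have the same $K_v$-types with the same multiplicities. The middle operator is induced from the operator of $\mathrm{SL}_2$ which kills the Steinberg representation, so it is not injective. Hence the product is not injective. It follows that there is a vector $f_v$ with
$$N_v(t,\lambda_0)f_v\neq0,\qquad N_v(w_0,\lambda_0)f_v=0 .$$
Take such vectors at two places and the spherical vector elsewhere, and apply \eqref{eq:res} to their tensor product. The left-hand side is non-zero at $\lambda_0$. On the right-hand side a simple pole meets a zero of order at least two, so the value is zero. This contradiction completes the proof.
\end{proof}

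\begin{rem}
Prop.\ \ref{prop:ex} inherits the hypotheses of \cite{arthur} concerning the stabilization of the twisted trace formula. All other results of this paper are unconditional.
\end{rem}

\end{document}
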